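\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{ejem}[teor]{Example}
\newtheorem{quesrem}[teor]{Question and Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
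\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A duality theorem for finite covers of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bf We show that if $X$ is any smooth connected projective variety
of dimension $n$ in characteristic zero, then its derived category
modulo $\cO_X(1),\dots,\cO_X(n)$ is the derived category of a
finitely presented algebra, the Clifford algebra of a finite
projection $X\rightarrow\PP^n$. This algebra is a
Poincar\'e--Birkhoff--Witt deformation of a Koszul algebra and has
global dimension at most $n$. For quadrics this is Kapranov's
theorem. Although $X$ may have no Ulrich bundle of finite rank, it
follows that it always has one of countable rank, and that every
smooth complex surface has one of finite rank over a division ring.}
\end{abstract}

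\section{Introduction}

Koszul duality entered projective geometry with the description of
sheaves on $\PP^n$ by modules over an exterior algebra (\cite{BGG},
see also \cite{BGS}). For quadrics the exterior algebra is replaced by
a Clifford algebra, which is a Poincar\'e--Birkhoff--Witt (PBW)
deformation of it. By a theorem of Kapranov (\cite{Ka}, see also
\cite{BEH}), if one removes $n$ consecutive line bundles from the
derived category of a smooth $n$-dimensional quadric, what remains is
the derived category of that Clifford algebra.

Beyond degree two, the known counterparts are equivalences of abelian
categories. In their work on Berger's $d$-Koszul algebras (\cite{B}),
Mart\'{\i}nez Villa and Saor\'{\i}n identified the graded modules over
the $d$-homogeneous dual of an algebra with linear $d$-complexes, and
drew attention to the lack of derived equivalences for $d>2$
(\cite{MVS}). Over a polynomial ring, a linear $d$-complex gives a
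sheaf on the hypersurface $y^d=0$ whose direct image on $\PP^n$ is
trivial. Sheaves with trivial direct image are called Ulrich sheaves.
Van den Bergh (\cite{VdB}) proved that those on a hypersurface $y^d=f$
are the representations of Roby's Clifford algebra of $f$. Krashen and
Lieblich (\cite{KL}) attached an algebra $C$ with the same property to
every finite flat morphism $\pi:X\rightarrow\PP^n$. In this
generality, to our knowledge, it was not even known that $C\neq0$.
Eisenbud, Schreyer and Weyman had asked whether nonzero coherent
Ulrich sheaves, that is, nonzero finite dimensional $C$-modules,
always exist (\cite{ESW}). Anghel (\cite{A}) and Lopez (\cite{Lo})
have recently found smooth complex varieties which have none.

Our goal is to prove that Kapranov's theorem nevertheless holds for
all smooth varieties in characteristic zero, with no condition on
their equations or on the polarization. More generally, we treat all
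the covers $\pi$ that we call admissible. These also include the
projections of arithmetically Cohen--Macaulay schemes in any
characteristic. For such covers we prove:

\begin{enumerate}
\item $C$ is a PBW deformation of an explicit Koszul algebra
(Theorem \ref{pbw}).
\item The derived category of $C$ is equivalent to the orthogonal of
$\cO_X(1),\dots,\cO_X(n)$ in the derived category of $X$, and also to
the quotient by these line bundles (Theorem \ref{duality}).
\item $C$ has finite global dimension exactly when $X$ is regular, and
that dimension is then at most $n$ (Corollary \ref{gldim}).
\end{enumerate}

We also obtain two positive answers to weaker forms of the question of
\cite{ESW}. Nonzero quasi-coherent Ulrich sheaves exist for every
cover over every field (Theorem \ref{nonzero}). For a smooth complex
surface, $C$ maps to a matrix ring over a division ring, of size at
most $2\deg\pi$ (Theorem \ref{skewfield}).

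The method is to enlarge $\cO_X$ to an Ulrich sheaf by infinitely many
extensions (Section 3). The successive quotients turn out to be
orthogonal to all Ulrich sheaves, and they are governed by a linear
resolution (Section 4). The idea of repeated free modification is
borrowed from Hochster's construction of big Cohen--Macaulay modules
(\cite{Ho}). The positivity we need is Lazarsfeld's (\cite{La}), and
the use of iterated kernel bundles to prove the Koszul property is
standard for line bundles (see \cite{PP}). Theorem \ref{nonzero} is
close in spirit to Ma's lim Ulrich sequences (\cite{Ma}) and, like
them, passes through positive characteristic. The other results do not
depend on it. Bounded coherent Ulrich complexes have been considered
in \cite{Y}.

Throughout, $K$ is a field, $n\geq1$, $R=K[x_0,\dots,x_n]$ and $\cO$ is
the structure sheaf of $\PP^n=\PP^n_K$. Algebras are associative and
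unital, and modules are left modules unless stated otherwise. Sheaves
are quasi-coherent, and a {\bf bundle} is a locally free sheaf of
finite rank. We write $W^*$ and $\cF^\vee$ for the duals of a vector
space and of a bundle. An $\cO$-module is {\bf trivial} if it has the
form $W\otimes\cO$, where the vector space $W$ may be infinite
dimensional. A bundle $\cF$ on $\PP^n$ is {\bf $a$-regular} if
$H^i(\cF(a-i))=0$ for all $i>0$. By Mumford's theorem, $\cF$ is then
$(a+1)$-regular and $\cF(a)$ is globally generated.

A {\bf cover} is a finite surjective morphism
$\pi:X\rightarrow\PP^n$. We put $\cO_X(j)=\pi^*\cO(j)$ and
$\cA=\pi_*\cO_X$, and we identify sheaves on $X$ with $\cA$-modules.
When $K$ is infinite, every ample and globally generated line bundle
on an $n$-dimensional projective scheme is $\cO_X(1)$ for some cover.
We call a cover {\bf admissible} if it is flat, $H^0(\cO_X)=K$ and
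\[
H^i(X,\cO_X(-i))=0\qquad\text{for }0<i<n.
\]
If $K$ has characteristic zero and $X$ is smooth and geometrically
connected, every cover is admissible, by Kodaira vanishing. In any
characteristic, a cover is admissible if $\cA$ is the direct sum of
$\cO$ and of line bundles of negative degree. This is the case for
finite linear projections of arithmetically Cohen--Macaulay schemes.
We write $D(X)$ and $D(C)$ for the unbounded derived categories of
sheaves and modules, and $\per(X)$ and $\per(C)$ for their
subcategories of perfect complexes.

\section{Clifford modules versus Ulrich sheaves}

In this section $\pi$ is an arbitrary cover. An {\bf Ulrich sheaf} is
an $\cA$-module which is trivial as an $\cO$-module. An {\bf Ulrich
complex} is an object $E\in D(X)$ such that $R\Gamma(E(-j))=0$ for
$1\leq j\leq n$. For flat covers and finite dimensional modules the
next proposition is in \cite{KL}. We include a proof because we shall
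need the explicit presentation.

\begin{prop}\label{clifford}
There are a finitely presented algebra $C$ and a homomorphism of
$\cO$-algebras $\varphi:\cA\rightarrow C\otimes\cO$ with the following
properties:
\begin{enumerate}
\item For any algebra $\Lambda$, every homomorphism of $\cO$-algebras
$\cA\rightarrow\Lambda\otimes\cO$ comes from a unique homomorphism
$C\rightarrow\Lambda$.
\item The functor $W\mapsto W\otimes\cO$ is an equivalence between
$C$-modules and Ulrich sheaves.
\end{enumerate}
\end{prop}

\begin{proof}
Put $S=\bigoplus_{j\geq0}H^0(\cO_X(j))$. This is a graded $R$-algebra,
finite as an $R$-module, whose associated sheaf is $\cA$. Taking
sections and sheafifying are inverse bijections between homomorphisms
$\cA\rightarrow\Lambda\otimes\cO$ and homomorphisms of graded
$R$-algebras $S\rightarrow\Lambda\otimes R$. Write
\[
S=R\langle y_1,\dots,y_r\rangle/(f_1,\dots,f_s),
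\]
where $R$ is central, $y_j$ has degree $a_j\geq0$ and the $f_i$ are
homogeneous. Substitute $y_j=\sum_{|\alpha|=a_j}c_{j\alpha}x^\alpha$,
where the $c_{j\alpha}$ are noncommuting indeterminates. Let $C$ be
the quotient of $K\langle c_{j\alpha}\rangle$ by the ideal generated
by the coefficients of the resulting polynomials $f_i$ in
$x_0,\dots,x_n$. This algebra satisfies assertion 1.

Since each $R_a$ is finite dimensional, the graded endomorphism ring
of the $R$-module $W\otimes R$ is $\End_K(W)\otimes R$, for any vector
space $W$. Hence $\cA$-module structures on $W\otimes\cO$ correspond
to homomorphisms $C\rightarrow\End_K(W)$. An $\cO$-linear map between
trivial modules comes from a unique linear map, and it is $\cA$-linear
exactly when that map commutes with the $c_{j\alpha}$. This proves
assertion 2.
\end{proof}

We call $C$ the {\bf Clifford algebra} of $\pi$ and
$\cU=C\otimes\cO$ the {\bf universal Ulrich sheaf}. Evaluation at the
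section $1$ gives $\Hom_X(\cU,E)\cong H^0(E)$ for every Ulrich sheaf
$E$. Let $V\subseteq C$ be the smallest subspace such that
$\varphi(\cA)\subseteq V\otimes\cO$. It is finite dimensional,
contains $1$ and generates $C$. We put $V^0=K\cdot1$, $V^{-1}=0$ and
$\gr C=\bigoplus_{m\geq0}V^m/V^{m-1}$.

\begin{lema}\label{complexes}
For $E\in D(X)$, the following assertions are equivalent:
\begin{enumerate}
\item $E$ is an Ulrich complex.
\item The evaluation map $R\Gamma(E)\otimes\cO\rightarrow\pi_*E$ is an
isomorphism in $D(\PP^n)$.
\item All cohomology sheaves of $E$ are Ulrich sheaves.
\end{enumerate}
\end{lema}

\begin{proof}
$1)\Longrightarrow2)$ The cone $E'$ of the evaluation map satisfies
$R\Gamma(E'(-j))=0$ for $0\leq j\leq n$. The twists of the Koszul
complex of $x_0,\dots,x_n$ then give this vanishing for all $j$. Since
the $\cO(j)$ generate $D(\PP^n)$, we get $E'=0$.

$2)\Longrightarrow3)$ is clear.

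$3)\Longrightarrow1)$ The sheaves $\cO(-1),\dots,\cO(-n)$ have no
cohomology, and the hypercohomology spectral sequence converges
because $\PP^n$ has finite cohomological dimension.
\end{proof}

\section{Construction of Ulrich envelopes}

For a $0$-regular bundle $\cF$ on $\PP^n$ we define a bundle
$\cM(\cF)$ by the exact sequence
\begin{equation}\label{kernel}
0\longrightarrow\cM(\cF)\longrightarrow H^0(\cF)\otimes\cO
\longrightarrow\cF\longrightarrow0.
\end{equation}
The first two assertions below are well known. The third is
Lazarsfeld's argument from \cite{La}.

\begin{lema}\label{regularity}
The following assertions hold:
\begin{enumerate}
\item If $\cF$ is a $0$-regular bundle, then $\cM(\cF)$ is $1$-regular
and $H^i(\cM(\cF))=0$ for all $i$.
\item The tensor product of an $a$-regular and a $b$-regular bundle is
$(a+b)$-regular.
\item If $\pi$ is admissible, then $\cA/\cO$ is a bundle, its dual
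$\cE$ is $(-1)$-regular, and $\cA\cong\cO\oplus\cE^\vee$.
\end{enumerate}
\end{lema}

\begin{proof}
1) The surjection in (\ref{kernel}) is bijective on cohomology, so
$\cM(\cF)$ has no cohomology. For $i\geq2$ the group
$H^i(\cM(\cF)(1-i))$ sits in an exact sequence between
$H^{i-1}(\cF(1-i))$ and $H^0(\cF)\otimes H^i(\cO(1-i))$, which both
vanish.

2) We may assume that both bundles $\cF,\cF'$ are $0$-regular.
Iterating assertion 1, we get a resolution of $\cF$ whose $j$-th term
is a sum of copies of $\cO(-j)$. Tensor it with $\cF'(-i)$ and use
that $H^{i+j}(\cF'(-i-j))=0$ for $i>0$ and $j\geq0$.

3) The section $1$ of the bundle $\cA$ vanishes nowhere, so
$\cN=\cA/\cO$ is a bundle. For $0\leq j<n$ we have an exact sequence
\[
H^j(\cO(-j))\longrightarrow H^j(\cA(-j))\longrightarrow H^j(\cN(-j))
\longrightarrow H^{j+1}(\cO(-j))=0,
\]
whose first arrow is onto by admissibility. Hence $H^j(\cN(-j))=0$. By
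Serre duality this says that $H^i(\cE(-1-i))=0$ for $i=n-j$. Finally,
$\Ext^1(\cN,\cO)=H^1(\cE)=0$.
\end{proof}

Let $\fD_a$ be the class of $\cO$-modules which are direct sums,
possibly infinite, of duals of $a$-regular bundles. The tensor product
of a member of $\fD_a$ and a member of $\fD_b$ belongs to $\fD_{a+b}$.
Let $\cQ=\bigoplus_\alpha\cF_\alpha^\vee$ be in $\fD_0$. For every
vector space $W$ we have
\begin{equation}\label{split}
\Ext^1_\cO(\cQ,W\otimes\cO)=
\prod\nolimits_\alpha\bigl(H^1(\cF_\alpha)\otimes W\bigr)=0.
\end{equation}
Dualizing (\ref{kernel}) for each $\cF_\alpha$, we obtain the {\bf
standard embedding} of $\cQ$ in the trivial module
$\bigoplus_\alpha H^0(\cF_\alpha)^*\otimes\cO$. Its cokernel is
$\bigoplus_\alpha\cM(\cF_\alpha)^\vee$, which belongs to $\fD_1$.

The next construction alternates two operations: the standard
embedding, and the free extension of a module structure. The first
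loses one unit of regularity and the second recovers it.

\begin{prop}\label{envelope}
Let $\cB$ be an $\cO$-algebra containing $\cO$ such that
$\cN=\cB/\cO$ belongs to $\fD_{-1}$. Let $\cG_0$ be a $\cB$-module
which belongs to $\fD_0$. There are $\cB$-modules
$\cG_0\subseteq\cG_1\subseteq\cdots$ and trivial $\cO$-submodules
\[
\cG_{m-1}\subseteq W_m\otimes\cO\subseteq\cG_m\qquad(m\geq1)
\]
with the following properties:
\begin{enumerate}
\item The inclusion $\cG_{m-1}\subseteq W_m\otimes\cO$ is a standard
embedding. We denote its cokernel by $\cZ_m$.
\item The $\cB$-module $\cG_m$ is generated by $W_m\otimes\cO$, and
$\cG_m/\cG_{m-1}\cong\cB\otimes\cZ_m$ as $\cB$-modules.
\item As an $\cO$-module,
$\cG_m\cong(W_m\otimes\cO)\oplus(\cN\otimes\cZ_m)$. In particular,
$\cG_m\in\fD_0$.
\end{enumerate}
The union $\cG=\bigcup_m\cG_m$ is a $\cB$-module which is trivial as
an $\cO$-module.
\end{prop}

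\begin{proof}
Suppose that $\cG_{m-1}\in\fD_0$ has been constructed, and let
$\iota:\cG_{m-1}\rightarrow W_m\otimes\cO$ be a standard embedding.
Its cokernel $\cZ_m$ is flat, so the sequence of $\cB$-modules
\[
0\longrightarrow\cB\otimes\cG_{m-1}\longrightarrow\cB\otimes W_m
\longrightarrow\cB\otimes\cZ_m\longrightarrow0
\]
is exact, where $\cB$ acts on the first factors. Its pushout along the
multiplication map $\cB\otimes\cG_{m-1}\rightarrow\cG_{m-1}$ is an
exact sequence of $\cB$-modules
\[
0\longrightarrow\cG_{m-1}\longrightarrow\cG_m\longrightarrow
\cB\otimes\cZ_m\longrightarrow0.
\]
Since multiplication is surjective, so is
$\cB\otimes W_m\rightarrow\cG_m$.

Let $j:W_m\otimes\cO\rightarrow\cG_m$ send $w$ to the class of
$1\otimes w$. By the definition of the pushout, $j\circ\iota$ is the
inclusion of $\cG_{m-1}$ in $\cG_m$. Modulo $\cG_{m-1}$, the map $j$
induces the unit map $\cZ_m\rightarrow\cB\otimes\cZ_m$, which is
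injective with cokernel $\cN\otimes\cZ_m$. By the snake lemma, $j$ is
injective with the same cokernel. That cokernel belongs to $\fD_0$,
because $\cN\in\fD_{-1}$ and $\cZ_m\in\fD_1$. Hence $j$ splits, by
(\ref{split}). This proves the three properties.

The inclusions $W_m\otimes\cO\subseteq W_{m+1}\otimes\cO$ come from
inclusions of vector spaces, and
$\cG=(\bigcup_mW_m)\otimes\cO$.
\end{proof}

When $\cB=\cA$ we call $\cG$ the {\bf Ulrich envelope} of $\cG_0$. For
an admissible cover, Lemma \ref{regularity} allows us to take
$\cG_0=\cA$, so that $C\neq0$. To remove the hypothesis on the cover
we use a theorem of Hochster and Huneke (\cite[Theorem 5.15]{HH}). It
states that if $S'$ is an $\mathbf{N}$-graded domain, finitely
generated over a field $S'_0$ of positive characteristic, then $S'$
has an integral $\mathbf{N}$-graded extension domain $T$ on which
every homogeneous system of parameters of $S'$ is a regular sequence.

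\begin{teor}\label{nonzero}
For every cover $\pi:X\rightarrow\PP^n$ over any field, the Clifford
algebra is nonzero. Hence $X$ has a nonzero Ulrich sheaf, and
$\cO_X(1),\dots,\cO_X(n)$ do not generate $D(X)$.
\end{teor}

\begin{proof}
The presentation in Proposition \ref{clifford} defines an algebra
$C(S)$ for every commutative $\mathbf{N}$-graded $R$-algebra $S$ which
is finite over $R$. It represents the homomorphisms of graded
$R$-algebras $S\rightarrow\Lambda\otimes R$, and it commutes with
extension of scalars. We show that $C(S)\neq0$ whenever
$R\rightarrow S$ is injective.

Suppose first that $K$ has positive characteristic. We may assume that
it is algebraically closed. Let $S'$ be the quotient of $S$ by a
minimal prime lying over $0\subset R$, which is homogeneous, and take
$T$ as above. Then $T_0=K$ and $x_0,\dots,x_n$ is a regular sequence
on $T$. Therefore $T$ is a free graded $R$-module, with a basis formed
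by $1$ and by elements of positive degree. Its associated sheaf $\cB$
satisfies the hypothesis of Proposition \ref{envelope}. Taking
$\cG_0=\cB$, we get a $\cB$-module $W\otimes\cO$ with $W\neq0$. This
gives a homomorphism $S\rightarrow\End_K(W)\otimes R$, so that
$C(S)\neq0$.

Suppose now that $K$ has characteristic zero and that $C(S)=0$. We
include among the relations $f_i$ the commutators of the $y_j$ and a
monic homogeneous equation over $R$ for each $y_j$. Write $1$ as an
element of the ideal defining $C(S)$. Let $A\subset K$ be a finitely
generated subring containing the scalars which occur in this
expression and in the $f_i$. The ring
$S_A=A[x_0,\dots,x_n]\langle y_j\rangle/(f_i)$ is commutative and
finite over $A[x_0,\dots,x_n]$. It contains $A[x_0,\dots,x_n]$, since
$S$ does. So $\Spec S_A\rightarrow\mathbf{A}_A^{n+1}$ is surjective,
and it remains so over the residue field $\kappa$ of a maximal ideal
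of $A$. Hence $\kappa[x_0,\dots,x_n]\rightarrow S_A\otimes_A\kappa$ is
injective, while $C(S_A\otimes_A\kappa)=0$. As $\kappa$ is finite,
this contradicts the previous paragraph.
\end{proof}

\section{From envelopes to Koszul algebras}

From now on $\pi$ is admissible, of degree $d$, and
$\cE=(\cA/\cO)^\vee$. We let $\cG=\bigcup_m\cG_m$ be the Ulrich
envelope of $\cG_0=\cO_X$, and put $W_0=K\cdot1$. We also define
\[
\cM_0=\cO,\qquad L_m=H^0(\cM_{m-1}\otimes\cE),\qquad
\cM_m=\cM(\cM_{m-1}\otimes\cE)\qquad(m\geq1),
\]
and $L_0=K$. This makes sense by Lemma \ref{regularity}: inductively
$\cM_{m-1}$ is $1$-regular, so $\cM_{m-1}\otimes\cE$ is $0$-regular.
The construction $\cM(-)$ is additive and vanishes on trivial bundles.
Hence Proposition \ref{envelope} gives, by induction on $m\geq0$,
\begin{equation}\label{layers}
\cG_m\cong(W_m\otimes\cO)\oplus(\cM_m\otimes\cE)^\vee,\quad
\cZ_{m+1}\cong\cM_{m+1}^\vee,\quad
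W_{m+1}/W_m\cong L_{m+1}^*.
\end{equation}
In particular, $\cG_m/\cG_{m-1}\cong\pi^*\cM_m^\vee$ for $m\geq1$.

\begin{prop}\label{universal}
The following assertions hold:
\begin{enumerate}
\item For every Ulrich complex $E$, restriction to $\cO_X$ is an
isomorphism $\RHom_X(\cG,E)\rightarrow R\Gamma(E)$.
\item There is an isomorphism $\cG\cong\cU$ which preserves the
section $1$ and takes $W_m$ onto $V^m$, for all $m\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $m\geq1$, adjunction and Lemmas \ref{complexes} and
\ref{regularity} give
\[
\RHom_X(\pi^*\cM_m^\vee,E)\cong R\Gamma(\cM_m\otimes\pi_*E)\cong
R\Gamma(\cM_m)\otimes R\Gamma(E)=0.
\]
So $\RHom_X(-,E)$ vanishes on each $\cG_m/\cG_0$, and hence on their
direct sum. The union $\cG/\cG_0$ is the cokernel of an injective
endomorphism of that direct sum. Therefore $\RHom_X(\cG/\cG_0,E)=0$,
which proves assertion 1.

It follows that $(\cG,1)$ and $(\cU,1)$ both represent the functor
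$H^0$ on Ulrich sheaves, so we may identify them. Since
$W_{m+1}^*=\Hom_\cO(\cG_m,\cO)$, no nonzero linear form on $W_{m+1}$
kills $\cG_m$. Thus $W_{m+1}$ is the smallest subspace $W\subseteq C$
with $\cG_m\subseteq W\otimes\cO$. On the other hand,
$\cG_m=\varphi(\cA)\cdot W_m$ by Proposition \ref{envelope}(2). By the
definition of $V$, a linear form on $C$ kills $\varphi(\cA)\cdot W_m$
exactly when it kills $VW_m$. Hence $W_{m+1}=VW_m$, and assertion 2
follows by induction.
\end{proof}

Consider the graded algebra
\[
B=\bigoplus_{j\geq0}H^0(\PP^n,\cE^{\otimes j}),
\]
with the multiplication given by the tensor product. Its quadratic
dual is $B^!=T(B_1^*)/(I^\perp)$, where
$I=\ker(B_1\otimes B_1\rightarrow B_2)$ and
$I^\perp\subseteq B_1^*\otimes B_1^*$ is its annihilator.

\begin{lema}\label{koszul}
The algebra $B$ is Koszul, and $\dim B^!_m=\dim L_m$ for all $m$.
\end{lema}

\begin{proof}
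Put $N_m=\bigoplus_{j\geq0}H^0(\cM_m\otimes\cE^{\otimes j})$. This is
a graded right $B$-module. We have $N_0=B$, and $N_m$ is zero in
degree $0$ for $m\geq1$. Tensor the sequence
\[
0\longrightarrow\cM_m\longrightarrow L_m\otimes\cO\longrightarrow
\cM_{m-1}\otimes\cE\longrightarrow0
\]
with $\cE^{\otimes j}$. The bundle $\cM_m\otimes\cE^{\otimes j}$ is
$1$-regular, so its first cohomology vanishes. We obtain exact
sequences of graded right $B$-modules
\[
0\longrightarrow N_m(-1)\longrightarrow L_m\otimes B(-1)
\longrightarrow(N_{m-1})_{\geq1}\longrightarrow0\qquad(m\geq1).
\]
They splice to a free resolution of $K=B/B_{\geq1}$ with $m$-th term
$L_m\otimes B(-m)$. So $B$ is Koszul, and
$\dim B^!_m=\dim\Ext^m_B(K,K)=\dim L_m$ by
\cite[Theorem 2.10.1]{BGS}.
\end{proof}

\begin{teor}\label{pbw}
For every admissible cover, $\gr C$ is isomorphic to the Koszul
algebra $B^!$. In particular, it depends only on the bundle $\cE$, and
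\[
\sum_{m\geq0}\dim(V^m/V^{m-1})\,t^m=
\Bigl(\sum_{j\geq0}\chi(\cE^{\otimes j})(-t)^j\Bigr)^{-1}.
\]
\end{teor}

\begin{proof}
By Proposition \ref{universal}, the map
$\varphi:\cA\rightarrow V\otimes\cO$ is the standard embedding. So
$V/V^0=B_1^*$, and the induced map
$\bar\varphi:\cE^\vee\rightarrow B_1^*\otimes\cO$ is dual to the
evaluation of sections. For local sections $a,b$ of $\cA$, the product
$\varphi(a)\varphi(b)=\varphi(ab)$ lies in $V\otimes\cO$. Hence the
composition
\[
\cE^\vee\otimes\cE^\vee
\xrightarrow{\ \bar\varphi\otimes\bar\varphi\ }
B_1^*\otimes B_1^*\otimes\cO\longrightarrow(V^2/V)\otimes\cO
\]
is zero. An element of $B_1\otimes B_1$ kills the image of
$\bar\varphi\otimes\bar\varphi$ exactly when it belongs to $I$.
Therefore $I^\perp$ maps to zero in $V^2/V$, and we get a surjective
homomorphism of graded algebras $B^!\rightarrow\gr C$. By
(\ref{layers}), Proposition \ref{universal} and Lemma \ref{koszul},
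both sides have dimension $\dim L_m$ in degree $m$. So it is an
isomorphism.

The formula follows by taking Euler characteristics in the resolution
of Lemma \ref{koszul}, since $\cE^{\otimes j}$ has no higher
cohomology.
\end{proof}

\begin{cor}\label{finite}
The algebra $C$ is finite dimensional if, and only if,
$\cA\cong\cO\oplus\cO(-1)^{d-1}$. Its dimension is then $d^{n+1}$.
\end{cor}

\begin{proof}
The case $d=1$ is trivial, so assume that $\cE$ has rank $e=d-1>0$.
Its slope $\mu$ is at least $1$, because $\cE(-1)$ is globally
generated. Write $\ch(\cE)=e(1+\nu)$. By Riemann--Roch,
\[
\chi(\cE^{\otimes j})=e^j\sum_{i=0}^n\binom ji
\int\nu^i\,\mathrm{td}(\PP^n),
\]
and the integral with $i=n$ equals $\mu^n$. So the series of Theorem
\ref{pbw} is $(1+et)^{n+1}/g(-et)$, where $g$ is a polynomial with
$g(0)=1$ and $g(1)=\mu^n\neq0$. If the series is a polynomial, then
$g=1$ and so $\mu=1$. Then $\cE(-1)$ is globally generated of degree
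zero, hence trivial. Conversely, for $\cE=\cO(1)^e$ the series is
$(1+et)^{n+1}$.
\end{proof}

\section{From modules to complexes}

The cover $\pi$ is still assumed to be admissible. The exact functor
$W\mapsto W\otimes\cO$ induces a triangulated functor
$\Phi:D(C)\rightarrow D(X)$. We denote by $\mathcal{L}$ the localizing
subcategory of $D(X)$ generated by $\cO_X(1),\dots,\cO_X(n)$, and by
$\mathcal{T}$ the thick subcategory that they generate. The following
is our main result.

\begin{teor}\label{duality}
Let $\pi:X\rightarrow\PP^n$ be an admissible cover, for instance any
cover by a smooth geometrically connected variety in characteristic
zero. The following triangulated categories are equivalent:
\begin{enumerate}
\item The derived category $D(C)$ of the Clifford algebra.
\item The full subcategory of $D(X)$ formed by the Ulrich complexes.
\item The Verdier quotient $D(X)/\mathcal{L}$.
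\end{enumerate}
The equivalences are given by $\Phi$ and by the quotient functor, and
$C$ corresponds to $\cU$ and to $\cO_X$, respectively. Moreover, they
induce a fully faithful functor
\[
\per(X)/\mathcal{T}\longrightarrow\per(C),
\]
and every object of $\per(C)$ is a direct summand of one in its image.
\end{teor}

\begin{proof}
The functor $\Phi$ preserves coproducts and takes values in the Ulrich
complexes. For $W\in D(C)$, the composition
\[
\Hom_{D(C)}(C,W[i])\longrightarrow\Hom_{D(X)}(\cU,\Phi W[i])
\longrightarrow\Hom_{D(X)}(\cO_X,\Phi W[i])
\]
is the identity of $H^i(W)$. Its second arrow is bijective by
Proposition \ref{universal}, hence so is the first. The objects $W'$
such that $\Phi$ is bijective on $\Hom(W',W[i])$, for all $W$ and $i$,
form a localizing subcategory containing $C$. Therefore $\Phi$ is
fully faithful.

By Brown representability (\cite[Theorem 4.1]{N2}), $\Phi$ has a right
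adjoint $\Phi'$. Let $E$ be an Ulrich complex, and let $E'$ be the
cone of the counit $\Phi\Phi'E\rightarrow E$. Then $E'$ is an Ulrich
complex, and $\Phi'E'=0$ because $\Phi$ is fully faithful. By
Proposition \ref{universal} we get
$R\Gamma(E')\cong\RHom_X(\Phi C,E')=0$. Hence $E'=0$, by Lemma
\ref{complexes}. This proves that the first two categories are
equivalent.

The category $D(X)$ is compactly generated and its compact objects are
the perfect complexes (\cite{N2}). The subcategory $\mathcal{L}$ is
generated by compact objects, and its right orthogonal
$\mathcal{L}^\perp$ consists of the Ulrich complexes. In this
situation the localization theorem (\cite[Lemma 1.7 and Theorem
2.1]{N1}) states two things. First,
$\mathcal{L}^\perp\rightarrow D(X)/\mathcal{L}$ is an equivalence.
Second, $\per(X)/\mathcal{T}$ embeds fully in the compact objects of
$D(X)/\mathcal{L}$, and these are the direct summands of objects in
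its image. The compact objects of $D(C)$ form $\per(C)$. Finally, the
map $\cO_X\rightarrow\cU$ is the reflection of $\cO_X$ in
$\mathcal{L}^\perp$, by Proposition \ref{universal}, so it becomes
invertible in the quotient.
\end{proof}

\begin{cor}\label{gldim}
The following assertions hold:
\begin{enumerate}
\item $\Ext^i_C(W,W')\cong\Ext^i_X(W\otimes\cO,W'\otimes\cO)$, for all
$C$-modules $W,W'$ and all $i$.
\item The Ulrich sheaf $\cU$ is nonzero and locally free on $X$, of at
most countable rank.
\item $C$ has finite left global dimension if, and only if, $X$ is
regular. In that case the dimension is at most $n$.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion 1 is contained in the theorem. Let $U_i\subset X$ be the
affine open set where $x_i\neq0$. On $U_i$ the filtration by the
$\cG_m$ splits, so $\cU$ is isomorphic there to
$\bigoplus_{m\geq0}\pi^*\cM_m^\vee$. Bundles on affine space are free,
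and assertion 2 follows.

Suppose that $X$ is regular, and let $E$ be an Ulrich sheaf. Let
$U=\Spec A$ be an intersection of some of the $U_i$, and let
$\Spec A_0$ be its image in $\PP^n$. The $A$-module
$\omega=\Hom_{A_0}(A,A_0)$ is invertible, since $A$ and $A_0$ are
regular and $A$ is finite and flat over $A_0$. For every set $J$ and
every $i>0$ we have
\[
\Ext^i_A(E(U),\omega^{(J)})\cong\Ext^i_{A_0}(E(U),A_0^{(J)})=0,
\]
because $E(U)$ is free over $A_0$. Thus $E(U)$ has no higher
extensions with projective $A$-modules. Having finite projective
dimension, it is projective. The \v{C}ech resolution of a sheaf $F$
for the covering $U_0,\dots,U_n$ has length $n$, and we have just
shown that its terms are acyclic for $\Hom_X(E,-)$. Hence
$\Ext^i_X(E,F)=0$ for $i>n$. By assertion 1, the global dimension of
$C$ is at most $n$.

Conversely, suppose that $C$ has finite global dimension. By assertion
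2, the stalks of every Ulrich sheaf have finite projective dimension.
Let $p\in X$ be a closed point, and let $\cF$ be the $n$-th syzygy of
its residue field in a resolution by bundles on $X$. Then $\cF$ is
locally free over $\cO$, so that $\cF(-a)\in\fD_0$ for $a\gg0$. The
Ulrich envelope of $\cF(-a)$ is obtained from it by successive
extensions with locally free quotients. Hence $\cF_p$ is a direct
summand of the stalk of an Ulrich sheaf. So the residue field of
$\cO_{X,p}$ has finite projective dimension, and $X$ is regular at
$p$.
\end{proof}

An Ulrich bundle of rank $s$ is given by a homomorphism
$C\rightarrow M_{sd}(K)$. Accordingly, for a division algebra
$\Delta$, we regard a homomorphism $C\rightarrow M_r(\Delta)$ as an
{\bf Ulrich bundle of rank $r/d$ over $\Delta$}. It amounts to a sheaf
on $X$ with a right action of $\Delta$ whose direct image is
$\Delta^r\otimes\cO$. Theorem \ref{duality} lets us construct such
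homomorphisms from $t$-structures on $X$.

\begin{teor}\label{skewfield}
Let $X$ be a smooth connected complex projective surface and let
$\pi:X\rightarrow\PP^2$ be a cover of degree $d$. There are a division
$\mathbf{C}$-algebra $\Delta$ and a homomorphism
$C\rightarrow M_r(\Delta)$ with $1\leq r\leq2d$.
\end{teor}

\begin{proof}
Put $H=c_1(\cO_X(1))$, so that $H^2=d$, and
$\ch^\beta=e^{-\beta H}\ch$. We use two known facts. For rational
numbers $\alpha>0$ and $\beta$, there is a Bridgeland stability
condition on $\per(X)=D^b(\mathrm{coh}\,X)$ with central charge
\[
Z=-\ch_2^\beta+\tfrac12\alpha^2H^2\ch_0+
\sqrt{-1}\,\alpha H\cdot\ch_1^\beta,
\]
whose heart contains $\cO_X(j)$ for $j>\beta$ and $\cO_X(j)[1]$ for
$j\leq\beta$ (\cite[Section 2]{AB}). Moreover, all these objects are
stable (\cite[Corollary 3.11]{BMS}).

Take $\alpha=1/2$ and $\beta=3/2$. The additive function
\[
\ell=2\,\mathrm{Re}\,Z=-2\ch_2+3H\cdot\ch_1-2d\ch_0
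\]
has integer values, and $\ell(\cO_X(j))=-d(j-1)(j-2)$. So $\cO_X(2)$
and $\cO_X(1)[1]$ have phase $1/2$, while $\cO_X[1]$ has phase in
$(0,1/2)$ and $\ell(\cO_X[1])=2d$.

Let $\cH$ be the heart generated by the semistable objects with phases
in $(-1/2,1/2]$. It contains these three objects, and $\ell\geq0$ on
it. The objects of $\cH$ with $\ell=0$ form a Serre subcategory
$\cH_0$. On the abelian category $\cH/\cH_0$, the function $\ell$ is
additive and takes positive integer values on nonzero objects. Hence
the image $Y$ of $\cO_X[1]$ in $\cH/\cH_0$ is nonzero and has length
at most $2d$.

Taking cohomology in degree zero with respect to $\cH$ gives a
cohomological functor $\per(X)\rightarrow\cH/\cH_0$. It vanishes on
all shifts of $\cO_X(1)$ and $\cO_X(2)$, so it factors through
$\per(X)/\mathcal{T}$. By Theorem \ref{duality}, the endomorphism
algebra of $\cO_X[1]$ in that quotient is $C^{op}$. We get a
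homomorphism $C\rightarrow\End(Y)^{op}$. Let $Y_0$ be an
indecomposable direct summand of $Y$, and let $r\leq2d$ be its
multiplicity. By the Krull--Schmidt theorem, $\End(Y)^{op}$ maps onto
$M_r(\Delta)$, where $\Delta$ is the residue division algebra of the
local algebra $\End(Y_0)^{op}$.
\end{proof}

\begin{ejem}
1) Let $f\in R$ be any form of degree $d\geq2$, and let $X$ be the
hypersurface $y^d=f$. Its projection to $\PP^n$ is admissible, with
$\cE=\cO(1)\oplus\dots\oplus\cO(d-1)$. Here $C$ is Roby's algebra,
generated by $c_0,\dots,c_n$ subject to $(\sum_ic_ix_i)^d=f(x)$. By
Corollary \ref{gldim}, it has finite global dimension exactly when $X$
is regular.

For $d=2$ we have $B=R$, the algebra $B^!$ is the exterior algebra,
and Theorem \ref{duality} gives back the theorem of \cite{Ka}. For
$f=0$ the algebra $C$ is the $d$-homogeneous dual of $R$, whose graded
modules are the linear $d$-complexes of \cite[Proposition 2.1]{MVS}.
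For $d=3$ and $n=1$ the series of Theorem \ref{pbw} is
$(1+2t)^2/(1-t)=1+5t+9t^2+9t^3+\cdots$.

2) Let $X$ be one of the smooth polarized surfaces of \cite{A} which
have no Ulrich bundle of finite rank, and let $\pi$ be a finite linear
projection. Then $C$ is a PBW deformation of a Koszul algebra, of
global dimension at most two, without nonzero finite dimensional
modules. It nevertheless maps to a simple artinian ring.
\end{ejem}

\begin{quesrem}
Does the Clifford algebra of every admissible cover map to a simple
artinian ring? By the last example, one cannot ask that ring to be
finite dimensional. Our proof for surfaces needs a stability condition
in which suitable shifts of $\cO_X(1),\dots,\cO_X(n)$ are semistable
of the same phase, and we do not have one in higher dimension. We also
do not know whether Theorem \ref{duality} holds for smooth varieties
of positive characteristic on which Kodaira vanishing fails. For them
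we have only proved that $C\neq0$.
\end{quesrem}

\end{document}
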